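# Lifetime-limited coherence in a self-referenced mechanical quantum memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gigahertz mechanical resonators can store excitations for milliseconds and couple directly to telecom light. However, frequency noise erases their phase within tens of microseconds, and linear control pulses cannot refocus it. Here we show theoretically that a few coupled resonators can carry their own phase reference. One normal mode holds an arbitrary quantum state, while the others hold coherent states that are measured at retrieval. No qubit, post-selection or control during storage is needed. For local frequency noise from classical defects, we prove non-perturbative bounds under which the coherence time $T_2$ approaches its limit $2T_1$. With four resonators, an exact identity removes the noise through second order. For the lifetime and estimated noise strength of an existing telecom memory with $T_2^*=15\ \mu$s, the model gives $T_2>3$ ms.

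---

A quantum repeater must hold a superposition until a heralding signal returns from a distant node [1]. Optomechanical crystals are attractive for this task because their operating wavelength is set by design. Wallucks *et al.* stored non-classical correlations in such a device for $T_1=1.8$ ms [2]. A superposition of zero and one phonon, however, survived for only $T_2^*=15\ \mu$s, and the classical coherence time under continuous illumination saturated at 112 μs. Other work has demonstrated longer lifetimes [3,4] and efficient few-photon conversion [5]. Yet a recent few-photon telecom device still has a coherence time of 34 μs [6]. Such dephasing is commonly attributed to two-level defects [3,7].

Echo sequences applied through a superconducting qubit have extended mechanical coherence to 1.02 ms, within the lowest two Fock states [8]. Driven nonlinear modes have also been proposed to protect bosonic memories [9]. The options for a linear device are more limited. Gaussian pulses can average the frequencies of several oscillators, but leave their common fluctuation [10,11]. Interferometric suppression relies on post-selection [12]. Coding over independent, uncoupled devices fails once their phases are random, because the quantum capacity then vanishes [13].

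In this work, we remove this dephasing deterministically, for arbitrary states, with linear elements. We build on two known ideas. Resonant coupling stabilizes the splitting of a dual-rail qubit to first order in the noise [14,15]. A bright spectator or pilot field can reveal a phase error that it shares with the signal [16,17]. We use the coupling to make independent defects act equally on a signal and its pilots. To our knowledge, the resulting memory, its error bounds and its extension to second order are new. We report no experiment or simulation.

We consider $N=2$ or $4$ coupled resonators, which we call sites. In a rotating frame, their amplitudes evolve under the matrix

$$H(t)=H_0+\mathrm{diag}[\delta_1(t),\dots,\delta_N(t)].\tag{1}$$

All sites decay at the rate $1/T_1$ into baths of equal occupation. This occupation may vary in time, for example through absorption heating. With Pauli matrices acting on the site labels, the couplings are

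$$H_0=\tfrac{\Delta}{2}X\quad(N=2),\qquad H_0=(\Delta+j_1Z_2)X_1+(\tfrac{\Delta}{2}+j_2Z_1)X_2\quad(N=4).\tag{2}$$

The second geometry is a rectangle, and $j=|j_1|+|j_2|$ measures the mismatch of its opposite bonds. We set $j=0$ for two sites. Without imperfections, the normal modes are spaced by $\Delta$ and have equal weight on every site.

The shifts $\delta_m$ are functions of a defect configuration, which follows a stationary finite-state Markov process obeying detailed balance. This covers any finite set of telegraph fluctuators, as well as correlations between sites. Only three properties of the noise enter:

- the site-averaged variance $\sigma^2$;
- the initial decay rate $\gamma$ of the site-averaged autocorrelation function;
- a bound $|\delta_m|\le\delta_{\max}$, which includes static detunings.

We assume $\delta_{\max}+j\le\Delta/40$.

The protocol addresses the normal modes of the mean Hamiltonian, ordered by decreasing frequency. The signal is written into mode 1. Each of the other $K=N-1$ modes receives a coherent pilot of $n_p$ phonons, with an independent, uniformly random and recorded phase $\chi_k$. The device then stays in the dark until it is read out on demand at time $T$. Heterodyne detection of the pilots has the signal-to-noise ratio $S=\eta n_pe^{-T/T_1}$, where $\eta$ includes losses and excess noise. It yields estimates $\hat\varphi_k$ of the phases the pilots have accumulated.

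Let $\lambda_k$ be the instantaneous eigenvalues of $H$. We define $R=\sum_kc_k\lambda_k$, with $c=(1,-1)$ or $c=(1,-1,-1,1)$. Its mean $\bar R$ is calibrated beforehand, and we denote its standard deviation by $r$. The retrieved signal is rotated by

$$\hat\theta=\bar RT-\sum_{k\ge2}c_k\hat\varphi_k.\tag{3}$$

As in the closure phase of radio astronomy [18], the coefficients are integers, so no phase has to be unwrapped.

The corrected memory acts as a channel $\mathcal N$, followed by the loss and heating that a dephasing-free device would also suffer. For inputs in the span of $|0\rangle$ and $|1\rangle$, $\mathcal N$ multiplies the mean amplitude by a number $g$. We define $T_2$ as the first time at which $e^{-T/2T_1}|g|$ falls to $1/e$.

Our main result, proved in the Supplementary Information (SI), is expressed through the mode-mixing parameter

$$\sqrt\varepsilon=1.2\,\frac{\sigma}{\Delta}\left(2+\sqrt{2\gamma T}\right).\tag{4}$$

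For all $T$, the coherence and the number of phonons added by $\mathcal N$ satisfy

$$\mathrm{Re}\,g\ge1-K\left(\frac1{\sqrt{2S}}+\sqrt\varepsilon\right)^2-\frac12\left[rT+(2K+1)\sqrt\varepsilon\right]^2-\sqrt{n_p}\,\varepsilon,\tag{5}$$

$$n_{\rm add}\le n_p\varepsilon.\tag{6}$$

The protection extends to the full Hilbert space. Consider any pure input with finite $\langle n^2\rangle$, possibly entangled with a remote node. Its fidelity $F$ under $\mathcal N$ obeys

$$\sqrt{1-F}\le\sqrt{\varepsilon\langle n^2\rangle}+\sqrt{(4\langle n\rangle+K+1)\,n_p\varepsilon}+\sqrt{\mathrm{Var}(n)\left(r^2T^2+K/S\right)}.\tag{7}$$

It remains to bound $r$. For two sites, $R$ is the familiar dual-rail splitting [14,15]. For four sites, let $d_1,d_2,d_3$ be the coefficients of $Z_1,Z_2,Z_1Z_2$ in the noise. We find the exact relation

$$R=\frac{16\left[d_1d_2d_3+\Delta\,(j_1d_2+j_2d_1/2)\right]}{AB},\tag{8}$$

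where $A\approx2\Delta$ and $B\approx\Delta$ are combinations of eigenvalues defined in the SI. With matched bonds, both the first and second orders of the noise cancel. No network of fewer sites with real couplings achieves this (see SI). The resulting bounds are

$$r\le4\sigma\frac{\delta_{\max}}{\Delta}\quad(N=2),\qquad r\le\sigma\left[6\left(\frac{\delta_{\max}}{\Delta}\right)^2+11\frac{j}{\Delta}\right]\quad(N=4).\tag{9}$$

Now increase $\Delta$ at fixed $j$ and choose $n_p\propto\Delta$. Every error term in Eqs. (5)–(7) then vanishes, so $T_2\to2T_1$ for any fixed noise of this class. Where $T_1$ is not the limit, the storage time at a given error grows as $\Delta$ for two sites and as $\Delta^2$ for the matched rectangle.

Table I evaluates these bounds. The first four rows use the lifetime measured in Ref. [2] and a noise strength estimated from its $T_2^*$. Two sites already give $T_2>3$ ms, which is 200 times the measured dark value and close to $2T_1=3.6$ ms. With the same parameters, Eq. (7) gives $F>0.95$ for a single-phonon entangled state after 1 ms, the travel time over 200 km of fiber. Four sites reach 3 ms with a ten times smaller splitting and a larger tolerance to detuning. The last row uses the silicon parameters of Ref. [8] and gives $T_2>40$ ms, compared with the 1.02 ms measured there with echoes.

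| $N$ | $T_1$ (ms) | $\sigma/2\pi$ (kHz) | $\gamma$ (s$^{-1}$) | $\Delta/2\pi$ (MHz) | $\delta_{\max}/2\pi$ (kHz) | $j/\Delta$ | $\eta$ | $n_p$ | $T$ (ms) | $\mathrm{Re}\,g\ge$ | $n_{\rm add}\le$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 2 | 1.8 | 15 | $10^5$ | 200 | 60 | 0 | 0.05 | 2000 | **3** | 0.91 | 0.012 |
| 4 | 1.8 | 15 | $10^3$ | 20 | 200 | $5\times10^{-5}$ | 0.05 | 2000 | **3** | 0.85 | 0.033 |
| 4 | 1.8 | 15 | $10^3$ | 20 | 200 | $10^{-3}$ | 0.05 | 2000 | **0.8** | 0.57 | 0.018 |
| 4 | 1.8 | 15 | $10^3$ | 5 | 60 | $5\times10^{-5}$ | 0.5 | 300 | **2.5** | 0.84 | 0.070 |
| 2 | 25 | 3.5 | $10^5$ | 200 | 15 | 0 | 0.05 | 2000 | **40** | 0.93 | 0.008 |

*Table I. Bounds from Eqs. (4)–(6) and (9). In each row $e^{-T/2T_1}\mathrm{Re}\,g>1/e$. The bounds are stronger at earlier times, so $T_2>T$. The values of $\gamma$ and $\delta_{\max}$ are assumptions.*

These numbers are predictions that depend on the model. We assume that writing and reading are fast and mode selective, and that the device remains linear at $n_p$ phonons. The site frequencies and bonds must be trimmed to the listed tolerances. Most importantly, Eq. (1) assumes that a defect shifts its site equally at all normal-mode frequencies. This fails for nearly resonant defects, which would favor the rectangle with a small splitting (see SI).

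In conclusion, we have shown that slow local frequency noise need not limit a linear mechanical memory. Static coupling and one final measurement bring its coherence toward the limit set by energy decay, for arbitrary stored states. A first test could be entirely classical: load every normal mode with a coherent state and record the fluctuations of $\sum_kc_k\hat\varphi_k$. This would directly reveal how much of the defect noise in a given device can be removed.

## Supplementary Information

### Description of the memory channel

Fix a history $s_t$ of the defects, and let $U$ be the propagator of Eq. (1) in the basis of the mean normal modes $u_k$. We write $\hat U$ for the corresponding operator on Fock space and $\mathbb E$ for the average over histories and pilot phases.

Identical thermal damping on all sites commutes with every passive linear transformation. We can therefore apply $\hat U$ first and the damping afterwards. The damping of the pilots is absorbed into their measurement. The damping and read-out loss of the signal commute with its final rotation. The channel $\mathcal N$ thus consists of $\hat U$, the pilot measurement and the rotation $e^{i\hat\theta\hat n}$.

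Let $\alpha=\sqrt{n_p}\,(0,e^{i\chi_2},\dots,e^{i\chi_N})$ be the initial pilot amplitudes. We define

$$\varphi_k=\int_0^T\lambda_k\,dt,\qquad\Theta=\mathrm{diag}(e^{-i\varphi_k}),\qquad W=\Theta^\dagger U,\qquad\Phi=\int_0^T(R-\bar R)\,dt.$$

The Cauchy–Schwarz inequality gives $\mathbb E\Phi^2\le r^2T^2$. The mixing of mode $k$ is measured by

$$e_k^2=\|(W-1)u_k\|^2=2-2\,\mathrm{Re}\,W_{kk}.\tag{S1}$$

Since $W$ is unitary, $e_k$ is also the norm of row $k$ of $W-1$. Moreover, $1-|U_{kk}|^2\le e_k^2$.

### Normal modes

Write the noise as $d_0+dZ$ for two sites, or as $d_0+d_1Z_1+d_2Z_2+d_3Z_1Z_2$ for four. The common part $d_0$ affects neither $R$ nor the eigenvectors. The remaining vector $d$ is linear in $\delta$ and obeys $|d|^2\le N^{-1}\sum_m\delta_m^2$. Hence $|d|\le\delta_{\max}$ and $\mathbb E|d-\bar d|^2\le\sigma^2$.

We show that the real unit eigenvectors $v_k(d)$ satisfy

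$$\|v_k(d)-v_k(d')\|\le1.2\,|d-d'|/\Delta.\tag{S2}$$

We also bound $|\nabla R|$ on the ball $|d|\le\delta_{\max}$. Equation (9) then follows from

$$r^2\le\mathbb E[R(d)-R(\bar d)]^2\le\sigma^2\max|\nabla R|^2.$$

#### Two sites

The eigenvectors rotate by the angle $\frac12\arctan(2d/\Delta)$. Its derivative is at most $1/\Delta$, which gives Eq. (S2). Furthermore, $R=\sqrt{\Delta^2+4d^2}$, so $|R'|\le4\delta_{\max}/\Delta$.

#### Four sites

Let $H'=H-d_0$, with eigenvalues $\mu_k=\lambda_k-d_0$. It differs from $\Delta X_1+\Delta X_2/2$ by a matrix of norm at most $\sqrt3\,\delta_{\max}+j<0.0434\Delta$. By Weyl's inequality, all gaps exceed $0.913\Delta$, also along the straight path between the two matrices.

Along any such path, $\|\dot v_k\|\le\|\dot H'v_k\|/(0.913\Delta)$. Each $v_k$ therefore lies within 0.048 of its unperturbed value $v_k^0$. The matrices $Z_1,Z_2,Z_1Z_2$ map $v_k^0$ to three orthonormal vectors. For a path at unit speed in $d$, we thus have $\|\dot H'v_k^0\|=1$ and $\|\dot H'\|\le\sqrt3$. It follows that

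$$\|\dot v_k\|\le\frac{1+0.048\sqrt3}{0.913\Delta}<\frac{1.2}{\Delta},$$

which proves Eq. (S2).

Any four numbers with zero sum satisfy the classical identity

$$(\mu_1+\mu_2)(\mu_1+\mu_3)(\mu_1+\mu_4)=\tfrac13\sum_k\mu_k^3=\tfrac13\mathrm{tr}\,H'^3.$$

Only three triples of Pauli operators contribute to this trace: $(Z_1,Z_2,Z_1Z_2)$, $(X_1,Z_2,X_1Z_2)$ and $(X_2,Z_1,Z_1X_2)$. Each triple commutes and occurs in six orderings. Hence

$$\mathrm{tr}\,H'^3=24P,\qquad P=d_1d_2d_3+\Delta(j_1d_2+j_2d_1/2).$$

Since $R=2(\mu_1+\mu_4)$, Eq. (8) follows with $A=\mu_1+\mu_2\ge1.913\Delta$ and $B=\mu_1+\mu_3\ge0.913\Delta$.

From $|\nabla\mu_k|\le\sqrt3$ we obtain $|\nabla\ln(AB)|\le5.7/\Delta$. We also have

$$|P|\le\frac{\delta_{\max}^3}{3\sqrt3}+\Delta j\,\delta_{\max},\qquad|\nabla P|\le\frac{\delta_{\max}^2}{\sqrt3}+\Delta j.$$

Using $\delta_{\max}\le\Delta/40$, we conclude that

$$|\nabla R|\le\frac{9.2}{\Delta^2}\left(|\nabla P|+\frac{5.7}{\Delta}|P|\right)\le6\frac{\delta_{\max}^2}{\Delta^2}+11\frac j\Delta.$$

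#### Fewer sites do not cancel the second order

Consider three sites with real couplings and a nondegenerate spectrum. Smaller systems are included by adding uncoupled sites with $c_k=0$. Suppose that $\sum_kc_k\lambda_k$ has no first- or second-order dependence on $\delta$. Perturbation theory then requires

$$\sum_kc_kv_k(m)^2=0\ \text{ for all }m,\qquad\sum_{k<l}\frac{c_k-c_l}{\lambda_k-\lambda_l}L_{kl}^2=0,$$

where $L_{kl}=\sum_m\delta_mv_k(m)v_l(m)$. The first condition implies $\sum_kc_k=0$. We show that $c=0$ in each of three cases.

1. An eigenvector, say $v_1$, lives on one site. Then $c_1=0$ and $L_{12}=L_{13}=0$. Either $c_2=c_3$, or $L_{23}=0$ and all eigenvectors live on single sites. Both options give $c=0$.
2. No eigenvector lives on one site, so no $L_{kl}$ vanishes, and no two of these forms are proportional. Their squares are then linearly independent. All $c_k$ are equal and hence zero.
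3. No eigenvector lives on one site, but, say, $L_{12}\propto L_{13}$. Then some unit vector $av_2+bv_3$ with $ab\ne0$ has support disjoint from $v_1$, so it lives on one site. Perturbing that site gives $c_2=c_3$ and $a^2c_2+b^2c_3=0$. Again $c=0$.

### Mode mixing by switching defects

Let $q(s,s')$ be the switching rates, $\pi$ the stationary distribution and $(\mathcal Lf)(s)=\sum_{s'}q(s,s')[f(s')-f(s)]$. By detailed balance, $\mathcal L$ is self-adjoint in the $\pi$-weighted inner product. It defines the non-negative Dirichlet form

$$\mathcal D(f)=-\langle f,\mathcal Lf\rangle=\tfrac12\sum_{s,s'}\pi(s)q(s,s')\|f(s)-f(s')\|^2.$$

The definition of $\gamma$ is equivalent to $N^{-1}\sum_m\mathcal D(\delta_m)=\gamma\sigma^2$. Equation (S2) therefore gives $\mathcal D(v_k)\le1.44\,\gamma\sigma^2/\Delta^2$.

We now apply a standard energy estimate. Let $\tilde U_t$ be the propagator of $H-\lambda_k$, and set $f_t(s)=\mathbb E[\tilde U_tv_k(s_0)\mid s_t=s]$. The forward equation and detailed balance give

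$$\dot f=\mathcal Lf-i(H-\lambda_k)f,\qquad f_0=v_k.$$

Define

$$\ell=1-\mathrm{Re}\langle v_k,f\rangle=\tfrac12\mathbb E\|\tilde U_tv_k(s_0)-v_k(s_t)\|^2.$$

Because $(H-\lambda_k)v_k=0$ in every configuration,

$$\dot\ell=-\mathrm{Re}\langle v_k,\mathcal Lf\rangle\le\tfrac12\mathcal D(v_k)+\tfrac12\mathcal D(f),\qquad\frac d{dt}\|f\|^2=-2\mathcal D(f).$$

Integration gives $\ell\le T\mathcal D(v_k)/2+(1-\|f\|^2)/4$. The inequality $\|f-v_k\|^2\ge0$ is equivalent to $1-\|f\|^2\le2\ell$. Together these imply $\ell\le T\mathcal D(v_k)$.

Finally, $u_k=v_k(\bar d)$, and

$$e_k\le\|u_k-v_k(s_0)\|+\|\tilde U_Tv_k(s_0)-v_k(s_T)\|+\|v_k(s_T)-u_k\|.$$

Taking the root mean square of each term yields

$$\sqrt{\mathbb Ee_k^2}\le2.4\frac\sigma\Delta+\sqrt{2T\mathcal D(v_k)}\le\sqrt\varepsilon.\tag{S3}$$

### Pilot measurement

A pilot with coherent amplitude $a$ before damping gives a complex Gaussian outcome $y$, with mean $a\sqrt{S/n_p}$ and unit variance. The phase estimate is $\hat\varphi_k=\chi_k-\arg y_k$.

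For a real mean $\sqrt S$, define $h(S)$ as the average of $y/|y|$. Insert $1/|y|=(2/\sqrt\pi)\int_0^\infty e^{-p^2|y|^2}dp$. The Gaussian average of $ye^{-p^2|y|^2}$ is $\sqrt S\,(1+p^2)^{-2}e^{-Sp^2/(1+p^2)}$. Substituting $w=p/\sqrt{1+p^2}$ gives

$$h(S)=2\sqrt{\frac S\pi}\int_0^1\sqrt{1-w^2}\,e^{-Sw^2}dw\ge2\sqrt{\frac S\pi}\int_0^\infty(1-w^2)e^{-Sw^2}dw=1-\frac1{2S}.\tag{S4}$$

We also have $0\le h\le1$. For $b,t>0$, we use $\min(1,b/t)\le b+|1-t|$. This is immediate for $t\ge1$, and for $t<1$ it follows by averaging $b/t$ and $1$ with weights $t$ and $1-t$. Hence, for any complex $x$,

$$\sqrt{1-h(S|x|^2)}\le(2S)^{-1/2}+|x-1|.\tag{S5}$$

### Storage performance

#### Added noise

The pilots contribute the amplitude $a_1=(U\alpha)_1$ to the signal mode. Averaging over their phases removes all cross terms and leaves $|a_1|^2\to n_p(1-|U_{11}|^2)$. The output occupation is therefore

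$$\mathbb E\left[|U_{11}|^2\langle n\rangle+n_p(1-|U_{11}|^2)\right]\le\langle n\rangle+n_p\varepsilon,$$

which is Eq. (6).

#### Coherence

Rotating the signal and all pilots by a common angle commutes with $\hat U$ and leaves the statistics of $\hat\theta$ unchanged. Since the pilot phases are uniform, $\mathcal N$ is phase covariant. It therefore multiplies the amplitude of any state of zero and one phonon by $g=\mathrm{tr}[\hat b_1\,\mathcal N(|1\rangle\langle0|)]$.

Let $\hat M$ be the integral of $e^{i\hat\theta}$ over the pilot measurement operators. It acts only on the pilots, and $\|\hat M\|\le1$. With $\hat D$ the displacement operator, the two inputs evolve to

$$|\Psi_0\rangle=\hat D(U\alpha)|0\rangle,\qquad|\Psi_1\rangle=\hat D(U\alpha)\sum_kU_{k1}\hat b_k^\dagger|0\rangle.$$

Then $g=\mathbb E\langle\Psi_0|\hat M\hat b_1|\Psi_1\rangle$. Commuting $\hat b_1$ through the displacement gives

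$$g=\mathbb E\left[U_{11}\langle\Psi_0|\hat M|\Psi_0\rangle\right]+\mathbb E\left[a_1\langle\Psi_0|\hat M|\Psi_1\rangle\right].\tag{S6}$$

Only the components $k\ge2$ of $|\Psi_1\rangle$ contribute to the second term. Its modulus is therefore at most $\mathbb E\big[|a_1|\sqrt{1-|U_{11}|^2}\big]\le\sqrt{n_p}\,\varepsilon$.

For the first term, put $x_k=(W\alpha)_k/\alpha_k$ for $k\ge2$. The random pilot phases and the row form of Eq. (S1) give $\mathbb E|x_k-1|^2\le\varepsilon$. In the state $|\Psi_0\rangle$ the pilot outcomes are independent, so Eq. (3) gives

$$U_{11}\langle\Psi_0|\hat M|\Psi_0\rangle=W_{11}e^{-i\zeta}\prod_{k\ge2}h(S|x_k|^2),\qquad\zeta=\Phi-\sum_{k\ge2}c_k\arg x_k.$$

Since $0\le h\le1$, one minus the real part of this expression is at most

$$\sum_{k\ge2}\left[1-h(S|x_k|^2)\right]+1-\mathrm{Re}(W_{11}e^{-i\zeta}).$$

By Eq. (S5), the sum has mean at most $K[(2S)^{-1/2}+\sqrt\varepsilon]^2$. For the remainder, we use $|e^{i\arg x}-1|\le2|x-1|$ to obtain

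$$\sqrt{2-2\,\mathrm{Re}(W_{11}e^{-i\zeta})}=\|Wu_1-e^{i\zeta}u_1\|\le e_1+|\Phi|+2\sum_{k\ge2}|x_k-1|.$$

The root mean square of the right side is at most $rT+(2K+1)\sqrt\varepsilon$. Collecting the three contributions proves Eq. (5).

#### Fidelity of arbitrary states

Let $|\psi\rangle$ be a pure state of the signal and a remote system, with phonon number distribution $p_n$. We compare the true evolution $\hat U$ with the evolution $\hat\Theta$, in which the modes do not mix.

Under $\hat\Theta$, the signal is only rotated by $\vartheta=\hat\theta-\varphi_1$. This angle is $-\Phi$ plus $K$ independent, symmetric measurement errors. Therefore

$$\mathbb E(1-\cos\vartheta)=1-h(S)^K\,\mathbb E\cos\Phi\le\frac K{2S}+\frac{r^2T^2}2.$$

Using $1-\cos k\vartheta\le k^2(1-\cos\vartheta)$ for integer $k$, the corresponding infidelity is

$$\sum_{n,n'}p_np_{n'}\,\mathbb E[1-\cos(n-n')\vartheta]\le\mathrm{Var}(n)\left(r^2T^2+K/S\right).\tag{S7}$$

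Next, put $\beta=(W-1)\alpha$. Up to a global phase, the states produced by $\hat U$ and $\hat\Theta$ are separated by

$$\|(\hat D(\beta)\hat W-1)|\psi,0\rangle\|\le\|(\hat W-1)|\psi,0\rangle\|+\|(\hat D(\beta)-1)|\psi,0\rangle\|.\tag{S8}$$

In the $n$-phonon sector, $\|(Wu_1)^{\otimes n}-u_1^{\otimes n}\|\le ne_1$. The first term on the right thus has mean square at most $\varepsilon\langle n^2\rangle$.

The second term is at most $\|\sum_k(\beta_k\hat b_k^\dagger-\beta_k^*\hat b_k)|\psi,0\rangle\|$. The square of this norm is bounded by

$$(4\langle n\rangle+2)|\beta_1|^2+\sum_{k\ge2}|\beta_k|^2=(4\langle n\rangle+1)|\beta_1|^2+|\beta|^2.$$

The random pilot phases and Eq. (S3) give $\mathbb E|\beta_1|^2\le n_p\varepsilon$ and $\mathbb E|\beta|^2\le Kn_p\varepsilon$.

Finally, represent the measurement and correction by an isometry. Then $\sqrt{1-F}$ is the root-mean-square norm of the output component orthogonal to $|\psi\rangle$. The triangle inequality combines Eqs. (S7) and (S8) into Eq. (7).

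### Device considerations

#### Parameters and read-out

Table I uses $\sigma=\sqrt2/T_2^*$, the relation for slow Gaussian noise, with $T_2^*=15\ \mu$s [2] or $64\ \mu$s [8]. This is an estimate, because a single decay time does not determine the noise distribution. The state transfer, waveguide and fiber efficiencies of Ref. [2] multiply to $0.14\times0.8\times0.56\approx0.06$, which motivates $\eta=0.05$. The value $\eta=0.5$ would require an improved interface.

One possible implementation gives every site an optical cavity and applies identical sideband pulses to all of them. A fixed interferometer and frequency filters then separate the normal modes. The crosstalk must be well below $1/n_p$. Electrical actuation [19] could load the pilots without optical absorption. The rotation in Eq. (3) can be applied to the retrieved light after a short delay.

#### Nearly resonant defects

The following is a leading-order estimate and is not part of the bounds proved above. Consider a defect detuned by $D\gg\Delta$ that would shift an isolated site by $\delta$. It shifts a normal mode at offset $\omega_k$ by about $(\delta/N)\,D/(D+\omega_k)$.

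Its contribution to $R$ has magnitude $\delta\Delta/2D$ for two sites. For four sites, $\sum_kc_k\omega_k=0$, and the contribution drops to $\delta\Delta^2/D^2$. At $\Delta/2\pi=5$ MHz and $D/2\pi=200$ MHz, these correspond to suppression factors of 80 and 1600. Defects with $D\lesssim\Delta$ are not rejected, and Table I does not apply to a device that is dominated by them.
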